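\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\mathbf{x}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Land}{\mathrm{Land}^n}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Stochastic completeness for landmark space: a short proof]{A short proof of stochastic completeness for landmark space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Habermann and Sommer on stochastic completeness for landmark spaces with arbitrarily many landmarks. The original argument relies on Grigor'yan's volume growth criterion, on a characterization of geodesic completeness and on Wendland's eigenvalue bound for interpolation matrices. The present one invokes none of these and never refers to the Riemannian distance. It consists of a gradient computation for one explicit function, a finite difference estimate and one integration by parts. It also removes the assumption that the Fourier transform of the kernel has a polynomial lower bound, so that Gaussian kernels are covered together with Mat\'ern kernels.
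\end{abstract}

\maketitle

\section{Introduction}

\noindent
In shape analysis, a shape is often described by finitely many labeled points, called landmarks. Following Joshi and Miller~\cite{JM}, one measures the cost of moving these points by the cost of deforming the surrounding space. This turns the set of landmark configurations into a Riemannian manifold whose cometric is given by a positive-definite kernel. Brownian motion on this manifold is a basic model for randomly evolving shapes. The manifold is called stochastically complete if this process almost surely has infinite lifetime, which means that landmarks neither collide nor escape to infinity in finite time.

Habermann, Harms and Sommer~\cite{HHS} determined when this holds for two landmarks, and Habermann, Preston and Sommer~\cite{HPS} settled the related question of geodesic completeness. Building on the latter, Habermann and Sommer~\cite{HS} proved stochastic completeness for any number of landmarks and a large class of kernels. Habermann, Nishino and Sommer~\cite{HNS} have since carried the method over to configurations modulo rigid motions. Our aim is to give a simpler proof of the main theorem in~\cite{HS}.

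Fix $d\geq 1$ and, for $n\geq 2$, consider the open set
\begin{displaymath}
    \Land=\{\lm=(x_1,\dots,x_n)\in(\R^d)^n : x_i\neq x_j\text{ whenever }i\neq j\}.
\end{displaymath}
Let $k\colon[0,\infty)\to\R$ be continuous. We say that $k$ has Fourier transform $\widehat{k}$ if $x\mapsto k(\|x\|)$ is integrable over $\R^d$ and
\begin{displaymath}
    \widehat{k}(\xi)=\int_{\R^d}\e^{-\im\langle x,\xi\rangle}k(\|x\|)\dd x,
\end{displaymath}
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean. The landmark metric $g$ associated with $k$ is defined through the $d\times d$ blocks of its cometric, see~\cite{MMM},
\begin{equation}\label{eq:cometric}
    g^{ij}(\lm)=k(\|x_i-x_j\|)I_d,\qquad i,j\in\{1,\dots,n\}.
\end{equation}
For $d=1$, where $\Land$ is disconnected, stochastic completeness is understood to hold on every component.

\begin{thm}\label{thm:main}
    Let $k\colon[0,\infty)\to\R$ be a continuous function which is smooth on $(0,\infty)$ and has a positive continuous Fourier transform. If there are $c,\eps>0$ with
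    \begin{equation}\label{eq:nearzero}
        k(0)-k(r)\leq -cr^2\log(r)\qquad\text{for all }r\in(0,\eps),
    \end{equation}
    then $(\Land,g)$ is stochastically complete for every $n\geq 2$.
\end{thm}

This contains \cite[Theorem~1.1]{HS}, where it is further assumed that $k$ is positive and strictly decreasing and that $\widehat{k}(\xi)\geq b\|\xi\|^{-p}$ at high frequencies, for some $b>0$ and $p\geq 1$. The last of these assumptions excludes Gaussian kernels. Without it, they can be treated along with the Mat\'ern kernels of \cite[Corollary~1.3]{HS}.

\begin{cor}\label{cor:examples}
    Let $\sigma>0$. If $k$ is the Gaussian kernel $k(r)=\exp(-r^2/(2\sigma^2))$, or the Mat\'ern kernel of the operator $(\operatorname{Id}-\sigma^2\Delta)^s$ on $\R^d$ with $s\geq 1+\frac{d}{2}$, then $(\Land,g)$ is stochastically complete for every $n\geq 2$.
\end{cor}

The only fact about Brownian motion that we use is the classical analytic reformulation of stochastic completeness, see \cite[Theorem~6.2]{Gsurvey} or \cite[Theorem~8.18]{Gbook}.

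\begin{thm}[Khas'minskii~\cite{Kh}]\label{thm:khasminskii}
    Let $(M,g)$ be a Riemannian manifold without boundary, with Laplace--Beltrami operator $\Delta=\operatorname{div}\nabla$. If $(M,g)$ is not stochastically complete then, for every $\lambda>0$, the equation $\Delta u=\lambda u$ has a bounded smooth solution $u\not\equiv 0$.
\end{thm}

No geometric hypothesis, and in particular no geodesic completeness, is involved here. The solution is the Laplace transform $u(x)=\mathbb{E}_x[\e^{-\lambda\zeta/2}]$ of the lifetime $\zeta$ of Brownian motion.

The proof in~\cite{HS} locates geodesic balls in $\R^{nd}$ by integrating differential inequalities along curves. It then appeals to three outside results, namely the geodesic completeness criterion of~\cite{HPS}, the eigenvalue bound \cite[Theorem~12.3]{Wendland} and Grigor'yan's criterion \cite[Theorem~9.1]{Gsurvey}. We make three changes. First, geodesic balls are replaced by the sublevel sets of an explicit function $\Phi$, for which~\eqref{eq:nearzero} directly gives $|\nabla\Phi|^2\leq C\Phi$. Second, as $n$ is fixed, we can afford an eigenvalue bound whose exponent depends on $n$. Such a bound follows from taking $n-1$ finite differences, and it only involves bounded frequencies. Third, a single integration by parts then rules out the function $u$ in Theorem~\ref{thm:khasminskii}.

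Several of the ideas come from earlier work. The gradients of landmark norms and pairwise distances are computed in~\cite{HS}, and we follow that paper in estimating the volume form through the smallest eigenvalue of the cometric. Logarithmic functions of the norms and distances appear in~\cite{HNS}, as does the observation that any power of the separation will do as an eigenvalue bound. The exponent in Lemma~\ref{lem:eigenvalue} is familiar from the theory of super-resolution, see~\cite{KN,Li}, and removing exponentials one at a time is the device behind Prony's method and Haraux's argument~\cite{Haraux} for Ingham-type inequalities. A short derivation of Wendland's bound from such an inequality is given in~\cite{WI}. Finally, Lemma~\ref{lem:criterion} is a form of the special case of Grigor'yan's criterion with volume growth $\exp(Cr^2)$. The direct proof that we give combines exponential weights, as used by Davies~\cite{Davies}, with high powers of a solution, in the spirit of the elliptic arguments by Takegoshi~\cite{Takegoshi} and by Pigola, Rigoli and Setti~\cite{PRS}.

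\medskip

\paragraph{\bf Paper outline.}
Section~\ref{sec:cometric} records three formulas for the cometric. The function $\Phi$ is introduced in Section~\ref{sec:gradient}, where Lemma~\ref{lem:gradient} bounds its gradient. In Section~\ref{sec:volume}, we prove the eigenvalue bound, Lemma~\ref{lem:eigenvalue}, and read off a volume bound for the sublevel sets of $\Phi$. Theorem~\ref{thm:main} and Corollary~\ref{cor:examples} are deduced in Section~\ref{sec:completeness}.

\section{The cometric and its Fourier representation}
\label{sec:cometric}

\noindent
From now on, $k$ satisfies the assumptions of Theorem~\ref{thm:main} and $n\geq 2$ is fixed. We write $\nabla$, $|\cdot|$ and $\vol$ for the Riemannian gradient, norm and volume, and we let $A(\lm)$ be the $n\times n$ matrix with entries $k(\|x_i-x_j\|)$. By~\eqref{eq:cometric}, the cometric is $A(\lm)\otimes I_d$, so that
\begin{equation}\label{eq:gradvol}
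    |\nabla f|^2=\sum_{i,j=1}^n k(\|x_i-x_j\|)\langle\partial_{x_i}f,\partial_{x_j}f\rangle
    \qquad\text{and}\qquad
    \mathrm{d}\!\vol=(\det A(\lm))^{-d/2}\dd\lm.
\end{equation}
A continuous integrable function with nonnegative Fourier transform has an integrable Fourier transform and satisfies the inversion formula, see \cite[Chapter~I, Corollary~1.26]{SW}. Hence, for $a\in\R^n$,
\begin{equation}\label{eq:fourier}
    a^\top A(\lm)a=\frac{1}{(2\pi)^d}\int_{\R^d}|F(\xi)|^2\,\widehat{k}(\xi)\dd\xi,
    \qquad\text{where}\quad
    F(\xi)=\sum_{j=1}^n a_j\e^{\im\langle x_j,\xi\rangle}.
\end{equation}
In particular, $A(\lm)$ is positive-definite for $\lm\in\Land$, and $g$ is a smooth Riemannian metric.

\section{Gradient control for norms and pairwise distances}
\label{sec:gradient}

\noindent
We measure escape to infinity and approach to collision by the same function. After decreasing $\eps$, we may assume that $\eps\leq\e^{-1}$ and that~\eqref{eq:nearzero} holds on $(0,\eps]$. Define
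\begin{displaymath}
    \Phi(\lm)=\log\max\left\{\frac{1}{\eps},\ \max_i\|x_i\|,\ \max_{i\neq j}\frac{1}{\|x_i-x_j\|}\right\}.
\end{displaymath}
This function is locally Lipschitz on $\Land$, hence differentiable almost everywhere, and $\Phi\geq 1$. Its sublevel set $\Omega_R=\{\Phi\leq R\}$ is empty for $R<-\log(\eps)$, and otherwise it is the compact set
\begin{equation}\label{eq:sublevel}
    \Omega_R=\left\{\lm\in(\R^d)^n:\|x_i\|\leq\e^R\text{ and }\|x_i-x_j\|\geq\e^{-R}\text{ for all }i\neq j\right\}.
\end{equation}

\begin{lemma}\label{lem:gradient}
    Wherever $\Phi$ is differentiable, we have $|\nabla\Phi|^2\leq\max\{k(0),2c\}\,\Phi$.
\end{lemma}
\begin{proof}
    At such a point $\lm$, let $f$ be one of the functions $-\log(\eps)$, $\log\|x_i\|$ and $-\log\|x_i-x_j\|$ with $f(\lm)=\Phi(\lm)$. Since $\Phi-f$ has a minimum at $\lm$, we have $\nabla\Phi=\nabla f$ there. In the first case, the gradient vanishes. In the second case, $\|x_i\|\geq 1$ and~\eqref{eq:gradvol} gives
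    \begin{displaymath}
        |\nabla f|^2=\frac{k(0)}{\|x_i\|^2}\leq k(0)\,\Phi.
    \end{displaymath}
    In the third case, $r=\|x_i-x_j\|\leq\eps$ and $\partial_{x_j}f=-\partial_{x_i}f=(x_i-x_j)/r^2$, so~\eqref{eq:gradvol} and~\eqref{eq:nearzero} give
    \begin{displaymath}
        |\nabla f|^2=\frac{2(k(0)-k(r))}{r^2}\leq-2c\log(r)=2c\,\Phi.\qedhere
    \end{displaymath}
\end{proof}

\section{Volume control on sublevel sets}
\label{sec:volume}

\noindent
We show that the smallest eigenvalue of $A(\lm)$ decays at most polynomially as landmarks approach each other. Let $B_r\subset\R^d$ be the closed Euclidean ball of radius $r$ around the origin, and let $\omega_d$ be the Lebesgue measure of $B_1$.

\begin{lemma}\label{lem:eigenvalue}
    There is a constant $\beta>0$, depending only on $k$, $n$ and $d$, with the following property. If $q\in(0,1]$ and $\|x_i-x_j\|\geq q$ for all $i\neq j$, then every eigenvalue of $A(\lm)$ is at least $\beta q^{2(n-1)}$.
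\end{lemma}
\begin{proof}
    Let $a\in\R^n$ be a unit vector and let $F$ be as in~\eqref{eq:fourier}. After relabeling, $a_1^2\geq 1/n$. For $j\in\{2,\dots,n\}$, consider the difference operator
    \begin{displaymath}
        (D_jf)(\xi)=f(\xi)-\e^{-\im\langle x_j,h_j\rangle}f(\xi+h_j),
        \qquad\text{where}\quad
        h_j=q\,\frac{x_1-x_j}{\|x_1-x_j\|^2}.
    \end{displaymath}
    It multiplies the function $\xi\mapsto\e^{\im\langle x,\xi\rangle}$ by $1-\e^{\im\langle x-x_j,h_j\rangle}$, which equals $0$ for $x=x_j$ and $1-\e^{\im q}$ for $x=x_1$. Therefore,
    \begin{displaymath}
        (D_2\cdots D_nF)(\xi)=(1-\e^{\im q})^{n-1}a_1\e^{\im\langle x_1,\xi\rangle}.
    \end{displaymath}
    As $\|h_j\|\leq 1$, the triangle inequality gives $\|D_jf\|_{L^2(B_r)}\leq 2\|f\|_{L^2(B_{r+1})}$. Applying this $n-1$ times and using $|1-\e^{\im q}|=2\sin(q/2)\geq q/2$, we find
    \begin{displaymath}
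        \left(\frac{q}{2}\right)^{n-1}\sqrt{\frac{\omega_d}{n}}
        \leq\|D_2\cdots D_nF\|_{L^2(B_1)}
        \leq 2^{n-1}\|F\|_{L^2(B_n)}.
    \end{displaymath}
    The claim now follows from~\eqref{eq:fourier} because $\widehat{k}$ is positive on $\R^d$ and has a positive minimum on $B_n$.
\end{proof}

By~\eqref{eq:sublevel}, the lemma applies on $\Omega_R$ with $q=\e^{-R}$, and the Lebesgue measure of $\Omega_R$ is at most $(\omega_d\e^{dR})^n$. Thus~\eqref{eq:gradvol} yields
\begin{equation}\label{eq:volume}
    \vol(\Omega_R)\leq\left(\beta\e^{-2(n-1)R}\right)^{-nd/2}\left(\omega_d\e^{dR}\right)^n
    =\beta^{-nd/2}\,\omega_d^n\,\e^{n^2dR}.
\end{equation}

\section{Stochastic completeness from gradient and volume control}
\label{sec:completeness}

\noindent
It remains to show that the two estimates for $\Phi$ imply stochastic completeness. This step works on any manifold.

\begin{lemma}\label{lem:criterion}
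    Let $(M,g)$ be a Riemannian manifold without boundary, and let $\Phi\colon M\to[0,\infty)$ be locally Lipschitz with compact sublevel sets $\Omega_R=\{\Phi\leq R\}$. If, for some $C>0$, we have $|\nabla\Phi|^2\leq C\Phi$ almost everywhere and $\vol(\Omega_R)\leq\e^{CR}$ for all large $R$, then $(M,g)$ is stochastically complete.
\end{lemma}
\begin{proof}
    Otherwise, Theorem~\ref{thm:khasminskii} provides a smooth function $u$ with $\Delta u=4C^3u$ and $\sup|u|=1$. For a large integer $m$, set
    \begin{displaymath}
        v=u^m\qquad\text{and}\qquad w=\max\left\{\e^{C(m-\Phi)}-1,\,0\right\}.
    \end{displaymath}
    The function $w$ is Lipschitz and vanishes outside the compact set $\Omega_m$. By the chain rule, almost everywhere on $\Omega_m$,
    \begin{align*}
        v\Delta v&=4C^3m\,v^2+m(m-1)u^{2m-2}|\nabla u|^2\geq 4C^3m\,v^2,\\
        |\nabla w|^2&\leq C^2(w+1)^2|\nabla\Phi|^2\leq 2C^3m\,(w^2+1).
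    \end{align*}
    We integrate by parts with respect to $\vol$ and use $g(\nabla(vw^2),\nabla v)=|\nabla(vw)|^2-v^2|\nabla w|^2$ to obtain
    \begin{displaymath}
        4C^3m\int_M v^2w^2
        \leq\int_M vw^2\Delta v
        \leq\int_M v^2|\nabla w|^2
        \leq 2C^3m\int_{\Omega_m}v^2(w^2+1).
    \end{displaymath}
    All these integrals are finite and $v^2\leq 1$, so rearranging gives $\int_M v^2w^2\leq\vol(\Omega_m)\leq\e^{Cm}$. After division by $\e^{Cm}$, this reads
    \begin{displaymath}
        \int_{\Omega_m}\left(\e^Cu^2\right)^m\left(\e^{-C\Phi}-\e^{-Cm}\right)^2\leq 1.
    \end{displaymath}
    As $m\to\infty$, the sets $\Omega_m$ increase to $M$ and the integrand tends to infinity at every point of the open set $\{u^2>\e^{-C}\}$. This set is nonempty because $\sup|u|=1$, which contradicts Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By~\eqref{eq:sublevel}, Lemma~\ref{lem:gradient} and~\eqref{eq:volume}, the function $\Phi$ from Section~\ref{sec:gradient} satisfies the assumptions of Lemma~\ref{lem:criterion} with $C=\max\{k(0),2c,n^2d+1\}$.
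\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
    Both kernels are continuous, smooth on $(0,\infty)$ and integrable over $\R^d$. Their Fourier transforms are $(2\pi\sigma^2)^{d/2}\exp(-\sigma^2\|\xi\|^2/2)$ and $(1+\sigma^2\|\xi\|^2)^{-s}$, respectively. Each is positive, continuous and bounded by a multiple of $(1+\|\xi\|)^{-d-2}$. Fourier inversion, the inequality $1-\cos(t)\leq\min\{t^2,2\}$ and polar coordinates therefore give, for some constant $C'>0$,
    \begin{align*}
        k(0)-k(r)
        &\leq\frac{1}{(2\pi)^d}\int_{\R^d}\min\{r^2\|\xi\|^2,2\}\,\widehat{k}(\xi)\dd\xi\\
        &\leq C'\left(r^2\int_0^{1/r}\frac{\mathrm{d}t}{1+t}+\int_{1/r}^\infty\frac{\mathrm{d}t}{t^3}\right)
        =C'r^2\left(\log\left(1+\frac{1}{r}\right)+\frac{1}{2}\right).
    \end{align*}
    Hence~\eqref{eq:nearzero} holds and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
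    The assumption on $\widehat{k}$ in Theorem~\ref{thm:main} can be weakened further. It suffices that $k(\|x\|)=\int\e^{\im\langle x,\xi\rangle}\dd\mu(\xi)$ for a finite positive measure $\mu$ which dominates a positive multiple of Lebesgue measure on some ball $\xi_0+B_{n\delta}$ with $\delta\in(0,1]$. Indeed, \eqref{eq:fourier} then becomes $a^\top A(\lm)a=\int|F|^2\dd\mu$, and the proof of Lemma~\ref{lem:eigenvalue} goes through with $\delta h_j$ in place of $h_j$ and $\xi_0+B_{r\delta}$ in place of $B_r$. This covers every nonconstant continuous radial kernel that is positive-definite in all dimensions, since such kernels are mixtures of Gaussians by Schoenberg's theorem~\cite{Schoenberg}. For these kernels, condition~\eqref{eq:nearzero} alone implies stochastic completeness.
\end{remark}

\end{document}
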